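\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\tE}{\widetilde E}
\newcommand{\tK}{\widetilde K}
\newcommand{\tz}{\widetilde\zeta}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} \emph{#2}}

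\begin{document}

\title[The structure theorem and singular points]{The de Branges structure
theorem on compact real Riemann surfaces and the role of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the reproducing kernel Pontryagin spaces of sections of a vector
bundle on a compact real Riemann surface which are invariant under the resolvent
operators of generators of the function field and satisfy the de Branges
identity. The domain need not be connected, contain real points, or contain the
singular points of the associated curve. The kernel is expressed through a
self-dual torsion-free sheaf on a singular model of the surface. We find the
exact condition on the singularities under which this sheaf always comes from a
vector bundle on the surface, and deduce a Beurling type theorem with no
assumption of analytic continuation.
\end{abstract}

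\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The classical case}
Let $\XX$ be a reproducing kernel Hilbert space of vector functions, holomorphic
on an open set $\Omega\subset\C$ symmetric about $\R$, and let $J$ be a signature
matrix. The structure theorem of de Branges \cite{dB} says that the kernel of
$\XX$ has the form
\[
\frac{T(z)JT(w)^*-J}{-i(z-\bar w)}
\]
exactly when the operators $R_\alpha f=(f-f(\alpha))/(z-\alpha)$,
$\alpha\in\Omega$, preserve $\XX$ and
\[
[R_\alpha f,g]-[f,R_\beta g]-(\alpha-\bar\beta)[R_\alpha f,R_\beta g]
=-i\,g(\beta)^*Jf(\alpha).
\]
Originally $\Omega$ had to meet $\R$. The removal of this requirement is due to
Rovnyak and Ball (see \cite[Section 1.1]{APV}), and \cite{AD} treats Pontryagin
spaces.

\subsection{Compact real Riemann surfaces}
On a compact real Riemann surface $X$ the role of $z$ is played by real functions
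$y_1,y_2$ which generate the function field, and that of $i/(z-\bar w)$ by a
Cauchy kernel. Alpay and Vinnikov \cite{AV} studied finite dimensional spaces in
this setting. Alpay, Pinhas and Vinnikov \cite[Theorem 4.7]{APV} proved a
structure theorem for Hilbert spaces of sections of a line bundle, and carried
the method over to Pontryagin spaces and vector bundles in
\cite[Theorem 8.1]{APV2}. The method rests on commutative vessels. The theorem of
\cite{APV} has three hypotheses which are absent from the classical one: $\Omega$
is connected, it contains a fibre of each $y_k$ over a real number, and it
contains all points above the singularities of the curve parametrized by
$(y_1,y_2)$.

We remove the first two hypotheses and determine precisely what is needed in
place of the third. We allow any rank, any negative index and any number of
generators.
\begin{itemize}
\item With no condition on singular points, the spaces in question are exactly
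those with kernel $TK_FT^*-\tK$. Here $K_F$ is the Cauchy kernel of a
torsion-free sheaf $F$ on a possibly singular model of $X$
(Theorem \ref{thm:main}).
\item The sheaf cannot always be replaced by a bundle on $X$.
Theorem \ref{thm:sing} gives necessary and sufficient conditions for this, one
for Hilbert spaces and one for Pontryagin spaces. For line bundles, for instance,
a node with real branches is harmless, while a real cusp or an isolated real
point is not.
\item Symmetry of $\Omega$ can be dispensed with, except in a one-sided situation
on dividing surfaces (Theorem \ref{thm:cont}). In that situation the conclusion
can fail, and we do not classify the spaces which occur there.
\end{itemize}

Vessels are not used. We find inside the meromorphic sections on $\Omega$ a
module which is its own annihilator for the residue pairing, and turn it into a
sheaf. The passage from a module with prescribed principal parts to a sheaf
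without cohomology is the idea of Krichever and Mumford \cite{Kr,Mu}. Sheaves on
partial normalizations were related to determinantal representations by Kerner
and Vinnikov \cite{KV}. They proved that the kernel sheaf of a definite
representation comes from the normalization at real points, and
Lemma \ref{lem:local} is a variant of that result.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation. The theorems are stated in
Section \ref{sec:state} and applied to Hardy spaces in Section \ref{sec:beur}.
Sections \ref{sec:cont}, \ref{sec:proof} and \ref{sec:sing} contain the proofs
of Theorems \ref{thm:cont}, \ref{thm:main} and \ref{thm:sing}, and do not depend
on Section \ref{sec:beur}.

\section{Preliminaries}\label{sec:pre}

\subsection{Hermitian sheaves and Cauchy kernels}
Let $X$ be a compact connected Riemann surface, $\cM$ its function field, and
$\tau$ an antiholomorphic involution with fixed set $X_\R$. Either
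$X\setminus X_\R$ is connected, or it has two components $X_\pm$ and $X$ is called
dividing. A set is \emph{symmetric} if it is $\tau$-invariant. For a function or a
differential put $\omega^\sharp=\overline{\tau^*\omega}$; it is \emph{real} if
$\omega^\sharp=\omega$. We write $\Res_A\omega$ for the sum of the residues on a
set $A$, so that $\Res_A\omega^\sharp=\overline{\Res_{\tau A}\omega}$.

A \emph{model} of $X$ is an integral projective curve $Y$ with normalization $X$,
to which $\tau$ descends; see \cite[Chapter IV]{Se} for singular curves and their
differentials. Smooth points of $Y$ are identified with points of $X$. For
$c\in Y$, let $\cO_c\subset\cM$ be the local ring and $\Res_c$ the sum of the
residues above $c$. The ring $\cO_c$ contains every function which vanishes to
high enough order above $c$.

\begin{definition}
A \emph{Hermitian sheaf} $F$ of rank $r$ on $Y$ consists of the following data.
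First, an $r$-dimensional $\cM$-space $V$ of rational sections, with a
nondegenerate form $(v,w)$ whose values are meromorphic differentials; the form
is $\cM$-linear in $v$, and $(w,v)=(v,w)^\sharp$. Second, finitely generated
$\cO_c$-modules $F_c\subset V$, $c\in Y$, all but finitely many of them generated
by one basis of $V$, such that
\begin{equation}\label{eq:dual}
F_c=\{v\in V:\ \Res_c(v,w)=0\ \text{for all }w\in F_{\tau c}\}.
\end{equation}
We call $F$ \emph{acyclic} if $H^0(F)=\bigcap_cF_c=0$.
\end{definition}

Over the smooth points $F$ is a holomorphic vector bundle, and the form pairs the
fibres at $p$ and $\tau p$ perfectly. In a frame and a real coordinate $t$ near a
smooth real point,
\[
(v,w)=w(\bar t)^*H(t)v(t)\,dt ,
\]
with $H(t)$ invertible, and Hermitian for real $t$. The signature of $H$ is called
the \emph{signature} of $F$ at that point, with respect to $t$.

If $F$ is acyclic, then $H^1(F)=0$ by \eqref{eq:dual} and Serre duality. Hence any
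finite set of principal parts belongs to exactly one rational section which is
regular elsewhere. For a smooth point $q$ and a covector $\xi$ at $q$ (a column,
once a frame is chosen), let $K_F(\cdot,q)\xi$ be the section whose only pole is a
simple one at $\tau q$, with
\begin{equation}\label{eq:cauchy}
\Res_{\tau q}\bigl(K_F(\cdot,q)\xi,w\bigr)=i\,w(q)^*\xi
\qquad(w\text{ holomorphic at }q).
\end{equation}
This is the \emph{Cauchy kernel}; compare \cite{BV}. The spaces $H^0(F(\tau q))$
all have dimension $r$. By Grauert's theorem, $K_F(p,q)$ is therefore holomorphic
in $(p,\tau q)$ apart from a simple pole along $p=\tau q$. The residue theorem
gives $K_F(p,q)^*=K_F(q,p)$. Near a smooth real point,
\begin{equation}\label{eq:pole}
K_F(t,s)=\frac{iH(t)^{-1}}{t-\bar s}+\text{a holomorphic function of }(t,\bar s).
\end{equation}

When $X_\R\ne\emptyset$, the acyclic Hermitian line bundles on $X$ are the bundles
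$L_\zeta\otimes\Delta$ of \cite[Section 2.1]{APV}, up to a real factor in the
form. Here $\zeta$ lies in one of the real tori $T_\nu$ and
$\vartheta(\zeta)\ne0$. The torus and the sign of the factor are determined by the
signs of $H$ along $X_\R$ \cite{Vi,AV}, and the Cauchy kernel is the theta
function kernel $K_\zeta$.

\subsection{The model operators and the structure identity}
From now on $\tE$ is a fixed acyclic Hermitian vector bundle of rank $r$ on $X$,
with Cauchy kernel $\tK$. Let $\Omega\subset X$ be open and nonempty. A
\emph{space on $\Omega$} is a reproducing kernel Pontryagin space $\XX$ of
holomorphic sections of $\tE$ over $\Omega$, with inner product $[\cdot,\cdot]$ and
kernel $K_\XX$. Values and derivatives at a point are continuous functionals on
$\XX$, locally uniformly in the point.

Let $\cR$ be the space of meromorphic sections of $\tE$ on $X$ with all poles in
$\Omega$. A meromorphic section $w$ on $\Omega$ with finitely many poles splits
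uniquely as $w=w_++w_-$, with $w_+$ holomorphic on $\Omega$ and $w_-\in\cR$. For
$z\in\cM$ with poles in $\Omega$, put $M^zf=(zf)_+$. As in \cite[Section 6]{APV},
$z\mapsto M^z$ is an algebra homomorphism, because $z\cR\subset\cR$. If $M^z$
preserves $\XX$, it is bounded by the closed graph theorem.

Let $y\in\cM$ be real and nonconstant, and let $\alpha\in\C$ satisfy
$y^{-1}(\alpha)\subset\Omega$. Put
\[
R^y_\alpha=M^{1/(y-\alpha)},\qquad f_\alpha=\Bigl(\frac f{y-\alpha}\Bigr)_- .
\]
We call $\alpha$ a \emph{resolvent value} of $y$ if moreover
$R^y_\alpha\XX\subset\XX$. The \emph{structure identity} for resolvent values
$\alpha,\beta$ requires that, for all $f,g\in\XX$,
\begin{equation}\label{eq:SI}
[R^y_\alpha f,g]-[f,R^y_\beta g]-(\alpha-\bar\beta)[R^y_\alpha f,R^y_\beta g]
=i\Res_{y=\infty}y\,(f_\alpha,g_\beta).
\end{equation}
If $\alpha\ne\bar\beta$, the residue theorem turns the right side into
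$-i(\alpha-\bar\beta)\Res_{y=\alpha}(f_\alpha,g_\beta)$. For unramified fibres,
expanding $f_\alpha$ and $g_\beta$ in Cauchy kernels gives the double sum in
\cite[(4.1)]{APV}. So \eqref{eq:SI} is the identity used there.

\begin{lemma}\label{lem:indep}
If \eqref{eq:SI} holds for one pair of resolvent values, it holds for all pairs.
This is true for any linear space of holomorphic sections with a Hermitian form.
\end{lemma}

\begin{proof}
Consider the triples $(h,h',e)$ in which $h,h'\in\XX$, $e$ is a global meromorphic
section with poles bounded by the polar divisor of $y$, and $h'=yh+e$ on $\Omega$.
For a resolvent value $\alpha$, the map
\[
f\mapsto\bigl(R^y_\alpha f,\ f+\alpha R^y_\alpha f,\ (y-\alpha)f_\alpha\bigr)
\]
is a bijection of $\XX$ onto the set of triples, with inverse $h'-\alpha h$. Let $f$
correspond to $(h,h',e)$ through $\alpha$, and $g$ to $(k,k',e')$ through $\beta$.
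Then \eqref{eq:SI} reads $[h,k']-[h',k]=i\Res_{y=\infty}(e,e')/y$, in which
$\alpha$ and $\beta$ do not occur.
\end{proof}

We call $\XX$ \emph{$y$-structured} if $y$ has a resolvent value and \eqref{eq:SI}
holds. If $\alpha$ is a resolvent value and $y^{-1}(\beta)\subset\Omega$, then
$I+(\beta-\alpha)R^y_\beta$ is the inverse of $I-(\beta-\alpha)R^y_\alpha$ on all
holomorphic sections. Thus
\begin{equation}\label{eq:res}
\beta\text{ is a resolvent value if }M^{(y-\beta)/(y-\alpha)}
\text{ is invertible on }\XX .
\end{equation}
In particular, the resolvent values form an open set.

\section{Statement of the structure theorem}\label{sec:state}

Fix nonconstant real functions $y_1,\dots,y_d$ which generate $\cM$. Put
$\pi=(y_1,\dots,y_d)\colon X\to(\PP^1)^d$ and $C=\pi(X)$. The hypotheses on a space
$\XX$ are:
\begin{itemize}
\item[(H1)] $\XX$ is $y_k$-structured for $k=1,\dots,d$.
\item[(H2)] Every component of $X\setminus X_\R$ meets the fibre of some $y_k$ over
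one of its resolvent values.
\end{itemize}
Condition (H2) holds if some $y_k$ has a real resolvent value, or two conjugate
ones. It also follows from (H1) unless $X$ is dividing and every $y_k$ is
dividing, which means that $y_k^{-1}(\R\cup\{\infty\})=X_\R$. Indeed, if one
nonreal fibre of $y_k$ lies in $X_-$, then by continuity so does the preimage of
the whole half-plane, and $y_k$ is dividing.

\begin{theorem}\label{thm:cont}
Let $\XX$ be a space on an arbitrary open set $\Omega$ which satisfies {\rm(H1)}
and {\rm(H2)}. There is an open set $\widehat\Omega\supset\Omega$, with
$X\setminus(\widehat\Omega\cup X_\R)$ countable, such that the elements of $\XX$
extend to form a space on $\widehat\Omega$ with the same inner product. The
extended space satisfies {\rm(H1)}, and all but countably many nonreal numbers are
resolvent values of every $y_k$.
\end{theorem}

We may thus replace $\Omega$ by the dense set
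$\widehat\Omega\cap\tau\widehat\Omega$, which contains $\Omega\cap\tau\Omega$. For
the rest of this section, \emph{$\Omega$ is symmetric and contains a fibre of each
$y_k$}.

Put $\Sigma=X\setminus\Omega$ and $\Sigma_c=\Sigma\cap\pi^{-1}(c)$. Let $Y$ be the
model obtained from $C$ by detaching and resolving the branches that lie in
$\Omega$. Its points are those of $\Omega$, all smooth, and those of $\pi(\Sigma)$.
For $c\in\pi(\Sigma)$, the ring $\cO_c$ consists of the functions which can be
approximated to any order on $\Sigma_c$ by elements of the local ring of $C$ at
$c$. Let $m_a$ be the least order at $a\in\Sigma_c$ of an element of the maximal
ideal of $\cO_c$, and let $D_c=\sum_{a\in\Sigma_c}m_aa$. Then $Y$ is singular at $c$
exactly when $\deg D_c\ge2$. So $Y=X$ exactly when $\pi$ is an injective immersion
on $\Sigma$.

An \emph{isometry} $T\colon F\to\tE$ over $\Omega$ is an isomorphism of holomorphic
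bundles over $\Omega$ with $(Tv,Tw)=(v,w)$.

\begin{theorem}\label{thm:main}
The following are equivalent for a space $\XX$ on $\Omega$.
\begin{itemize}
\item[(a)] $\XX$ satisfies {\rm(H1)} and {\rm(H2)}.
\item[(b)] There are an acyclic Hermitian sheaf $F$ of rank $r$ on $Y$ and an
isometry $T\colon F\to\tE$ over $\Omega$ such that
\begin{equation}\label{eq:kernel}
K_\XX(p,q)=T(p)K_F(p,q)T(q)^*-\tK(p,q),\qquad p,q\in\Omega .
\end{equation}
\item[(c)] For every nonconstant real $y$ which descends to a morphism
$Y\to\PP^1$, every $\alpha$ with $y^{-1}(\alpha)\subset\Omega$ is a resolvent value,
and \eqref{eq:SI} holds.
\end{itemize}
The pair $(F,T)$ is unique up to isomorphism.
\end{theorem}

We say that \eqref{eq:kernel} \emph{holds on $X$} if it holds with an acyclic
Hermitian vector bundle $E$ on $X$ in place of $F$. The following is the literal
analogue of the classical theorem.

\begin{corollary}
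For a space on any nonempty symmetric open set, \eqref{eq:kernel} holds on $X$ if
and only if the condition in {\rm(c)} holds for every nonconstant real $y\in\cM$.
\end{corollary}

\begin{proof}
Take generators of the algebra of functions with poles in a fixed nonempty finite
symmetric subset of $\Omega$, and let the $y_k$ be their nonconstant real and
imaginary parts. Then $Y=X$, and Theorem \ref{thm:main} applies.
\end{proof}

We return to a prescribed $\pi$. At a real point $a$ where $\tE$ is definite, let
$e_a=\partial/\partial t$ for a real coordinate $t$ in which $H>0$.

\begin{definition}
A real point $c\in\pi(\Sigma)$ is \emph{pointed} if the following hold.
\begin{itemize}
\item[(P1)] Every $a\in\Sigma_c$ is real, and $d\pi(a)\ne0$.
\item[(P2)] $\tE$ is indefinite at no more than one point $a_0$ of $\Sigma_c$.
\item[(P3)] Some real linear functional on the tangent space of $(\R\PP^1)^d$ at
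$c$ is positive on $d\pi(e_a)$ for all $a\neq a_0$ in $\Sigma_c$, and vanishes on
the image of $d\pi(a_0)$ if $a_0$ is present.
\end{itemize}
\end{definition}

For a line bundle this says that the branches are real and smooth, and that their
oriented tangents lie in an open half-space. For nonreal $c\in\pi(\Sigma)$ we put
\[
Q_c(f,g)=i\Res_{\Sigma_c}(f,g)
\]
on the meromorphic sections of $\tE$ with all poles in $\Sigma_c$. This form is
Hermitian by the residue theorem. If all $m_a=1$, its matrix on $H^0(\tE(D_c))$ is
$\bigl(-\tK(\tau a,\tau b)\bigr)_{a,b\in\Sigma_c}$.

\begin{theorem}\label{thm:sing}
\begin{itemize}
\item[(a)] Formula \eqref{eq:kernel} holds on $X$ for all Pontryagin spaces on
$\Omega$ satisfying {\rm(H1)} and {\rm(H2)} if and only if every singular point of
$Y$ is real and pointed.
\item[(b)] It holds on $X$ for all such Hilbert spaces if and only if every real
singular point of $Y$ is pointed, and $Q_c\le0$ on $H^0(\tE(D_c))$ for every nonreal
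singular point $c$ of $Y$.
\end{itemize}
When the respective condition holds, $T$ is meromorphic on $X\setminus X_\R$, and
$E$ and $\tE$ have the same signature along $X_\R$. When it fails, there is a
counterexample of finite dimension in {\rm(a)}, and of dimension one in {\rm(b)}.
\end{theorem}

\begin{remark}\label{rk:line}
Let $\tE=L_{\tz}\otimes\Delta$ with $\tz\in T_\nu$, let $\XX$ be a Hilbert space, and
assume the condition in (b). The statement on signatures gives
$E=L_\zeta\otimes\Delta$ with $\zeta\in T_\nu$, and $T$ is $(\zeta,\tz)$-expansive in
the sense of \cite{APV}. This is the conclusion of \cite[Theorem 4.7]{APV}. The
case where $\Omega$ contains all points above singularities is included, since
then $Y=X$.
\end{remark}

\begin{example}
Let $X=\PP^1$, $\tK(t,s)=i/(t-\bar s)$, $\Omega=X\setminus\{\pm i\}$, and
\[
y_1=\frac{1-t^2}{1+t^2},\qquad y_2=\frac{2t}{1+t^2}.
\]
Let $\XX=\C f$, where $f=\sqrt{dt}/(t-i)$ and $[f,f]=1/\gamma>0$. All
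$R^{y_k}_\alpha f$ vanish, and so do both sides of \eqref{eq:SI}, whatever $\gamma$
is. If \eqref{eq:kernel} held on $X$, the kernel $(t-\bar s)(K_\XX+\tK)$ would have
rank one. In the basis $1,(t-i)^{-1}$ its determinant is $\gamma(\gamma-2)$, so this
happens only for $\gamma=2$.

Here $C$ has an isolated real point at $(\infty,\infty)$, although the closure of
the affine curve in $\PP^2$ is a smooth conic. So the singular points in
\cite[Theorem 4.7(a)]{APV} must be understood in $\PP^1\times\PP^1$. This makes no
difference when the poles of $y_1,y_2$ lie in $\Omega$, as in
\cite[Theorems 4.4 and 5.3]{APV}.
\end{example}

\section{A version of Beurling's theorem}\label{sec:beur}

Let $X$ be dividing, let $\tz\in T_0$, and let the $y_k$ be dividing with
$y_k(X_\pm)=\C_\pm$. Let $H^2_{\tz}$ be the Hardy space on $X_-$; its kernel is
$-K_{\tz}$. By \cite[Lemmas 5.6 and 5.8, Corollary 5.7]{APV}, it satisfies (H1), and
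for $\alpha\in\C_-$ the adjoint of $R^{y_k}_\alpha$ is multiplication by
$1/(y_k-\bar\alpha)$. Since $K_\XX+\tK=0$ for $\XX=H^2_{\tz}$, this space shows that
(H2) cannot be omitted in Section \ref{sec:state}.

The next theorem removes hypothesis (2), on analytic continuation, from
\cite[Theorem 5.3]{APV}. For subspaces invariant under all bounded holomorphic
functions, the conclusion goes back to Voichick \cite{Vo}. Algebras generated by
inner functions on such surfaces are studied in \cite{AM}.

\begin{theorem}
The following are equivalent.
\begin{itemize}
\item[(a)] $\pi$ is an injective immersion on $X_-$.
\item[(b)] Every nonzero closed subspace $\cH\subset H^2_{\tz}$, invariant under
multiplication by all $1/(y_k-\bar\alpha)$ with $\alpha\in\C_-$, equals $TH^2_\zeta$
for some $\zeta\in T_0$ and some inner $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $\pi(a)=\pi(b)$ with $a\neq b$ in $X_-$, or $d\pi(a)=0$. In local
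trivializations, the condition $h(a)=h(b)$, respectively $h'(a)=0$, defines a
subspace which is invariant under the given multipliers but not under all bounded
ones. So (b) fails.

Assume (a). The space $\XX=\cH^\perp$ satisfies (H1). Fix $\alpha\in\C_-$, and put
$\phi=(y_1-\bar\alpha)/(y_1-\alpha)$, $\psi=1/\phi$ and $n=\deg y_1$. Take
$0\ne h\in\cH$. Choose $|\lambda|<1$ so that $\psi^{-1}(\bar\lambda)$ consists of $n$
points, separated by $\pi$, at which $h\ne0$. Then $\cH$ takes arbitrary values on
this fibre, so $\cH+(\psi-\bar\lambda)H^2_{\tz}=H^2_{\tz}$. Multiplication by $\psi$ is
a shift of multiplicity $n$, so $\dim\cH/(\psi-\bar\lambda)\cH\le n$ by the classical
Beurling--Lax theorem. Hence $\psi-\bar\lambda$ acts bijectively on $H^2_{\tz}/\cH$,
and its adjoint $M^\phi-\lambda$ is invertible on $\XX$.

By Lemma \ref{lem:ext} below, $\XX$ extends to a neighbourhood of
$\phi^{-1}(\lambda)\subset X_+$, and by \eqref{eq:res} the extension satisfies (H2).
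Apply Theorem \ref{thm:cont}. By (a), the singular points of $C$ are real. They are
pointed, because $y_1$ is real only on $X_\R$ and is a positively oriented local
coordinate on $\partial X_+$. Theorem \ref{thm:sing} and Remark \ref{rk:line} show
that $\cH$ has the kernel
\[
-K_{\tz}-K_\XX=T(-K_\zeta)T^*,\qquad\zeta\in T_0 .
\]
Its diagonal is locally bounded, so $T$ has no poles in $X_-$. Thus $T$ multiplies
$H^2_\zeta$ isometrically onto $\cH$, and is inner.
\end{proof}

\section{Compressed multiplication operators and analytic continuation}
\label{sec:cont}

In this section $\Omega$ need not be symmetric.

\begin{lemma}\label{lem:ext}
Let $\cA_0\subset\cM$ be a unital algebra of functions with poles in a finite set
$S_0\subset\Omega$, such that $M^z\XX\subset\XX$ for $z\in\cA_0$. Let $U$ be the open
set of points $p\notin S_0$ for which $M^z-z(p)$ is invertible on $\XX$ for some
$z\in\cA_0$. Then
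\begin{equation}\label{eq:ext}
\hat f(p)=-(zh)_-(p),\qquad h=(M^z-z(p))^{-1}f,
\end{equation}
extends $\XX$ to a space on $\Omega\cup U$. The extension commutes with the
operators $M^z$, $z\in\cA_0$.
\end{lemma}

\begin{proof}
Let $\cR_0\subset\cR$ consist of the sections with poles in $S_0$. Under
multiplication, $\cW_0=\XX\oplus\cR_0$ is an $\cA_0$-module, and $z-z(p)$ acts
bijectively on $\cW_0/\cR_0$. So the submodules $\cR_0$ and $(z-z(p))\cW_0$ span
$\cW_0$ and intersect in $(z-z(p))\cR_0$. There is therefore exactly one linear map
$e_p\colon\cW_0\to\tE_p$ which is evaluation at $p$ on the first and zero on the
second. It satisfies $e_p(z'w)=z'(p)e_p(w)$ for all $z'\in\cA_0$, and hence does not
depend on the choice of $z$.

Since $f=(z-z(p))h-(zh)_-$, we have $e_p(f)=\hat f(p)$, and this equals $f(p)$ if
$p\in\Omega$. By \eqref{eq:ext}, $\hat f(p)$ is holomorphic in $p$ and continuous in
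$f$. Finally, applying $e_p$ to $M^{z'}f=z'f-(z'f)_-$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Choose finitely many nonreal resolvent values $\alpha_j$ of functions $y_{k(j)}$,
with every $k$ occurring, so that the union $S_0$ of their fibres meets every
component of $X\setminus X_\R$. Let $\cA_0$ be generated by the functions
\[
\phi_j=\frac{y_{k(j)}-\bar\alpha_j}{y_{k(j)}-\alpha_j}.
\]
Its field of fractions is $\cM$, and its integral closure consists of all functions
with poles in $S_0$. So its characters are evaluations at points of
$X\setminus S_0$, and some $0\ne\delta\in\cA_0$ multiplies the integral closure into
$\cA_0$. Let $U$ be as in Lemma \ref{lem:ext}, and put
$\widehat\Omega=\Omega\cup U$. The extended space satisfies (H1), by that lemma and
Lemma \ref{lem:indep}.

Let $\Gamma=\{p:|\phi_j(p)|=1\text{ for all }j\}$. On $\Gamma$ we have
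$\pi(p)=\pi(\tau p)$, so $\Gamma$ is the union of $X_\R$ and a finite set. We have
$M^{\phi_j}=I+(\alpha_j-\bar\alpha_j)R^{y_{k(j)}}_{\alpha_j}$, and \eqref{eq:SI} for the
pair $(\alpha_j,\alpha_j)$ shows that the form $[M^{\phi_j}f,M^{\phi_j}g]-[f,g]$ has
finite rank. Give $\XX$ a Hilbert inner product which differs from $[\cdot,\cdot]$ by
a form of finite rank. The images of the $M^{\phi_j}$ in the Calkin algebra are then
commuting isometries.

Represent the Calkin algebra faithfully on a Hilbert space. By It\^o's theorem
\cite[Proposition I.6.2]{SNF}, these isometries extend to commuting unitaries $u_j$,
on a space spanned by the images of the original one under monomials in the
$u_j^{-1}$. The $u_j$ thus satisfy all polynomial relations among the $\phi_j$, and
the spectral theorem gives
\[
\|M^z\|_{\rm ess}\le\max_\Gamma|z|,\qquad z\in\cA_0 .
\]

Let $p_0\notin\Gamma\cup S_0$ and $\delta(p_0)\ne0$. The set $S_0$ meets every
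component of the complement of $\Gamma\cup\{p_0\}$. By Runge's theorem on compact
surfaces \cite{Ro}, some function with poles in $S_0$ is as close as we please to
$0$ on $\Gamma$ and to $1$ at $p_0$. Multiplying by $\delta$, we get a nonconstant
$z\in\cA_0$ with $|z(p_0)|>\|M^z\|_{\rm ess}$. Outside the disc of radius
$\|M^z\|_{\rm ess}$, the spectrum of $M^z$ is discrete. So a punctured neighbourhood
of $p_0$ lies in $U$. It follows that $X\setminus(U\cup X_\R)$ is countable.

The bicommutant of $\{M^z:z\in\cA_0\}$ is a commutative Banach algebra which is
closed under inverses. Each of its characters sends $M^z$ to $z(p)$ for some
$p\notin S_0$, and $p\notin U$ by the definition of $U$. So the spectrum of
$M^{\phi_j}$ lies in $\phi_j(X\setminus U)$. By \eqref{eq:res}, every $\beta$ with
$y_{k(j)}^{-1}(\beta)\subset U$ is a resolvent value on $\widehat\Omega$. This covers
all but countably many nonreal $\beta$.
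\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

\subsection{A form on meromorphic sections}
Let $\Omega$ be symmetric and let $\XX$ be a space on $\Omega$. On
$\cW=\XX\oplus\cR$ define the sesquilinear form
\[
B(w,w')=[w_+,w'_+]+i\Res_\Omega(w_-,w'_+).
\]
By the residue theorem, for $\rho\in\cR$ and $w\in\cW$,
\begin{equation}\label{eq:BR}
B(w,\rho)=0,\qquad B(\rho,w)=i\Res_\Omega(\rho,w).
\end{equation}
Call a function $z$ with poles in $\Omega$ \emph{admissible} if $z$ and $z^\sharp$
multiply $\cW$ into itself and $B(zw,w')=B(w,z^\sharp w')$ for all $w,w'\in\cW$.
Admissible functions form an algebra. By \eqref{eq:BR}, the last condition is
automatic if $w$ or $w'$ lies in $\cR$. So it amounts to
\begin{equation}\label{eq:adm}
[M^zf,g]-[f,M^{z^\sharp}g]=-i\Res_\Omega z\,(f,g),\qquad f,g\in\XX .
\end{equation}

For $z=1/(y-\alpha)$, this is the structure identity for the pair
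$(\alpha,\bar\alpha)$. Indeed, $g=(y-\bar\alpha)(R^y_{\bar\alpha}g+g_{\bar\alpha})$
gives
\[
\Res_\Omega z(f,g)=\Res_{y=\alpha}(f_\alpha,g)
=\Res_{y=\alpha}(y-\alpha)(f_\alpha,g_{\bar\alpha})
=-\Res_{y=\infty}y\,(f_\alpha,g_{\bar\alpha}).
\]
So far only the Hermitian form on $\XX$ has been used.

Put $\cN=\{n\in\cW:B(n,\cW)=0\}$. Thus $n\in\cN$ means that
\begin{equation}\label{eq:N}
[n_+,g]=-i\Res_\Omega(n_-,g)\qquad\text{for all }g\in\XX .
\end{equation}

\begin{lemma}\label{lem:N}
\begin{itemize}
\item[(i)] Every finite set of principal parts in $\Omega$ belongs to exactly one
element of $\cN$.
\item[(ii)] The columns of $K_\XX(\cdot,q)+\tK(\cdot,q)$, and their derivatives in
$\bar q$, lie in $\cN$ and span it.
\item[(iii)] $\Res_\Omega(n,n')=0$ for $n,n'\in\cN$.
\item[(iv)] $z\cN\subset\cN$ for every admissible $z$.
\end{itemize}
\end{lemma}

\begin{proof}
The Riesz theorem and \eqref{eq:N} give (i). The sections in (ii) satisfy
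\eqref{eq:N} by \eqref{eq:cauchy}, and their principal parts span all principal
parts. For (iii), we have $\Res_\Omega(n_-,n'_-)=0$, so
\[
\Res_\Omega(n,n')=\Res_\Omega(n_-,n'_+)+\overline{\Res_\Omega(n'_-,n_+)}
=i[n_+,n'_+]-i[n_+,n'_+]=0 .
\]
Finally, $B(zn,w)=B(n,z^\sharp w)=0$.
\end{proof}

\subsection{From the structure identity to the kernel}
We prove (a)$\Rightarrow$(b). By Theorem \ref{thm:cont}, there are nonreal
$\alpha_k$ such that $\alpha_k$ and $\bar\alpha_k$ are resolvent values of $y_k$, with
fibres in $\Omega$. Let $S$ be the union of these fibres. Let $\cA$ be the algebra
generated by the functions $1/(y_k-\alpha_k)$ and $1/(y_k-\bar\alpha_k)$. Its elements
are admissible, so $\cN$ is an $\cA$-module. Also, $\cA$ is the coordinate ring of
the affine curve $C\setminus\pi(S)$, which contains $\pi(\Sigma)$. The Chinese
remainder theorem gives:
\begin{itemize}
\item[(A)] Given elements of $\cO_c$ for finitely many $c\in\pi(\Sigma)$, one element
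of $\cA$ approximates each of them on $\Sigma_c$ to any prescribed order.
\end{itemize}
Let $V$ be the $\cM$-span of $\cN$ among the meromorphic sections on $\Omega$.

\step{1}{The space $V$ has dimension $r$ over $\cM$.}
Choose $z\in\cA$ whose polar divisor $D$ has support $S$, and let $m=\deg D$. Let
$\cN_j\subset\cN$ consist of the elements with poles bounded by $jD$. By
Lemma \ref{lem:N}(i), $\dim\cN_j=jmr$. For $j\geq1$, multiplication by $z$ maps
$\cN_j/\cN_{j-1}$ injectively, hence bijectively, to $\cN_{j+1}/\cN_j$. So
$\cN_S=\bigcup_j\cN_j$ is a free $\C[z]$-module of rank $mr$.

Every element of $\cN$ is multiplied into $\cN_S$ by a nonzero polynomial in $z$.
Hence $\C(z)\cN$ has dimension $mr$ over $\C(z)$. This space is stable under
$\C(z)[\cA]=\cM$, so it equals $V$. Since $[\cM:\C(z)]=m$, the claim follows.

\step{2}{For $v,w\in V$, the differential $(v,w)$ is the restriction of a
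meromorphic differential on $X$.}
It suffices to take $v,w\in\cN_S$. Choose $0\ne\delta\in\cA$ which multiplies every
function with poles in $S$ into $\cA$, and put $\eta=\delta\,(v,w)$. By
Lemma \ref{lem:N}, $\Res_Sh\eta=0$ for all functions $h$ with poles in $S$. By Serre
duality, for each $j$ there is a differential $\omega_j$ on $X$, holomorphic off $S$,
such that $\omega_j-\eta$ vanishes on $jD$. Once $jm$ exceeds the degree of a
canonical divisor, $\omega_j$ is unique and therefore independent of $j$. So $\eta$
agrees with a global differential near $S$.

Now $\eta$ is meromorphic on $\widehat\Omega\cap\tau\widehat\Omega$. This open set
omits only countably many nonreal points, and $S$ meets each component of
$X\setminus X_\R$. So each of its components meets $S$, and the agreement holds
throughout $\Omega$.

\step{3}{The stalks in $\Omega$.}
For $p\in\Omega$, let $F_p$ consist of the elements of $V$ which are holomorphic at
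$p$. Take $r$ elements of $\cN$ with simple poles at $p$ and independent residues,
and multiply them by a function with a simple zero at $p$. The resulting sections
form a holomorphic frame of $\tE$ near $p$. By Step 1 they are a basis of $V$, and
hence a basis of $F_p$ over $\cO_p$. So the form on $V$ is nondegenerate, and
\eqref{eq:dual} holds at $p$. Regarding elements of $V$ as sections of $\tE$ defines
an isometry $T$ over $\Omega$.

\step{4}{We have $\cN=\{v\in V:\Res_\Sigma(v,n)=0\text{ for all }n\in\cN\}$.}
By Step 2, $\Res_\Sigma(v,n)=-\Res_\Omega(v,n)$. One inclusion is then
Lemma \ref{lem:N}(iii). For the other, subtract from $v$ the element of $\cN$ with
the same principal parts. The difference is holomorphic on $\Omega$ and annihilates
all principal parts there, so it is zero.

\step{5}{The stalks $F_c=\cO_c\cN$, $c\in\pi(\Sigma)$, complete the definition of a
Hermitian sheaf.}
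Let $h\in\cO_c$ and $n,n'\in\cN$. By (A), choose $h'\in\cA$ which approximates $h$ on
$\Sigma_c$, and approximates $0$ at the other poles of $(n,n')$ in $\Sigma$, to high
order. Then $\Res_ch(n,n')=\Res_\Sigma(h'n,n')=0$. Thus
\begin{equation}\label{eq:int}
\Res_c(F_c,F_{\tau c})=0 .
\end{equation}

Fix a basis $v_1,\dots,v_r\in\cN$ of $V$. By \eqref{eq:int}, $F_c$ lies in the dual of
$\sum_j\cO_{\tau c}v_j$, so it is finitely generated. For all but finitely many
$c\in Y$, the point $c$ is smooth, the $v_j$ lie in $F_c$ and $F_{\tau c}$, and the
matrix $((v_i,v_j))$ is holomorphic and invertible at $c$. At such points
\eqref{eq:int} or Step 3 gives $F_c=\sum_j\cO_cv_j$.

Suppose now that $v\in V$ and $\Res_c(v,F_{\tau c})=0$. We have $v\in F_{c'}$ for all
but finitely many $c'\in\pi(\Sigma)$. By (A), there is $h\in\cA$ with $h(c)\ne0$ and
$hv\in F_{c'}$ for all $c'\ne c$ in $\pi(\Sigma)$. Then $hv\in\cN$ by \eqref{eq:int}
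and Step 4. Hence $v\in F_c$, which proves \eqref{eq:dual}.

\step{6}{The sheaf $F$ is acyclic, and \eqref{eq:kernel} holds.}
By \eqref{eq:int} and Step 4, $\cN$ is exactly the space of rational sections of $F$
with poles only in $\Omega$. An element of $\cN$ without poles is zero, so
$H^0(F)=0$. The sections $TK_F(\cdot,q)T(q)^*\xi$ and $(K_\XX+\tK)(\cdot,q)\xi$ both
lie in $\cN$. They have the same principal part, by \eqref{eq:cauchy} and because
$T$ is an isometry. So they coincide. \qed

\subsection{From the kernel to the structure identity}
We prove (b)$\Rightarrow$(c). The argument applies to any model $Y$ on which
$\Omega$ consists of smooth points.

Differentiate \eqref{eq:kernel} in $\bar q$ and use Lemma \ref{lem:N}(ii). This shows
that $\cN$ is the image under $T$ of the rational sections of $F$ with poles only in
$\Omega$. These sections generate the stalks outside $\Omega$, since $Y$ minus a
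point of $\Omega$ is affine. So $\XX$ determines $(F,T)$, which is the uniqueness
assertion.

The space $\XX_0=\{n_+:n\in\cN\}$ contains the kernel functions and is dense in
$\XX$. If $z\in\cO_c$ for all $c\notin\Omega$, then $z$ and $z^\sharp$ preserve both
$\cN$ and $\cR$. They therefore preserve $\cN+\cR=\XX_0\oplus\cR$. On this space
$B(n+\rho,w)=i\Res_\Omega(\rho,w)$, so $z$ is admissible for $\XX_0$. Let $y$ be as in
(c), and take $z=1/(y-\beta)$. With Lemma \ref{lem:indep}, we find that $\XX_0$ is
invariant under $R^y_\beta$ whenever $y^{-1}(\beta)\subset\Omega$, and that
\eqref{eq:SI} holds on $\XX_0$.

It remains to bound $R^y_\alpha$ on $\XX_0$. Its continuous extension then agrees
with $R^y_\alpha$ pointwise, and \eqref{eq:SI} extends by continuity.

A dense subspace of a Pontryagin space contains a maximal negative subspace
\cite{IKL}. Choose one in $\XX_0$, with orthogonal projection $P$, and use the norm
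$\|f\|^2=[f,f]-2[Pf,Pf]$. Take a closed disc $|\beta-\alpha|\le\varepsilon$ over which
all fibres of $y$ lie in $\Omega$. Apply Cauchy's formula, with kernel $\tK$, on the
preimage of a slightly larger circle. It shows that the jets of $R^y_\beta f$ at any
fixed point of $\Omega$, and those of $f_\beta$ at the poles of $y$, are holomorphic
in $\beta$ and are $O(\|f\|)$ uniformly on the disc.

For $k\in\XX_0$, the functional $[\,\cdot\,,k]$ is a finite combination of jets, by
\eqref{eq:N}. So for $f\in\XX_0$, the function $[R^y_\beta f,k]$ is holomorphic in
$\beta$, and $\|PR^y_\beta f\|\le C_1\|f\|$. The identity \eqref{eq:SI} for the pair
$(\beta,\beta)$ gives
\[
|\im\beta|\,\bigl|[R^y_\beta f,R^y_\beta f]\bigr|
\le\|R^y_\beta f\|\,\|f\|+C_2\|f\|^2 .
\]
Together these yield $\|R^y_\beta f\|\le C_3\|f\|/|\im\beta|$, which settles the case
of nonreal $\alpha$. If $\alpha$ is real, then
$|(\beta-\alpha)^2-\varepsilon^2|=2\varepsilon|\im\beta|$ on the boundary circle. The
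maximum principle, applied to
$((\beta-\alpha)^2-\varepsilon^2)[R^y_\beta f,k]$, gives
\[
|[R^y_\alpha f,k]|\le2C_3\varepsilon^{-1}\|f\|\,\|k\|,\qquad f,k\in\XX_0 .
\]
This proves (c).

Finally, (c) implies (a), because each $y_k$ descends to $Y$ and $\Omega$ contains two
conjugate nonreal fibres of it. The proof of Theorem \ref{thm:main} is
complete. \qed

\section{The singular points}\label{sec:sing}

We keep the notation $\cA$, $S$ of Section \ref{sec:proof}. By
Theorem \ref{thm:main}, (H1) and (H2) hold exactly when all $z\in\cA$ are admissible.
We shall also use the following fact.
\begin{itemize}
\item[(B)] If \eqref{eq:kernel} holds on $X$, then every $z\in\cM$ with poles in
$\Omega$ is admissible.
\end{itemize}
For nonconstant real $z$, this is (b)$\Rightarrow$(c) on the model $X$, with $y=1/z$
and $\alpha=0$. The general case follows by linearity. Note that such functions $z$
have arbitrary jets on any finite subset of $\Sigma$.

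\subsection{Finite dimensional spaces and necessity}
Let $\XX$ be a finite dimensional space of global meromorphic sections with poles
in $\Sigma$. Then $M^zf$ is the global section, holomorphic on $\Omega$, with the same
principal parts on $\Sigma$ as $zf$. Condition \eqref{eq:adm} becomes
\begin{equation}\label{eq:fin}
[M^zf,g]-[f,M^{z^\sharp}g]=i\Res_\Sigma z\,(f,g).
\end{equation}
A line $\C f$ is invariant under all $M^z$ only if $f$ has a single, simple pole. On
the other hand, if $f\in H^0(\tE(D_c))$, then $M^zf=z(c)f$ for all $z\in\cA$. For
$g=f$ and $z\in\cA$, condition \eqref{eq:fin} then says
\begin{align}
[f,f]&=Q_c(f,f)&&\text{if $c$ is not real},\label{eq:nonreal}\\
\Res_c\,(z-z(c))(f,f)&=0\quad\text{for all }z\in\cA&&\text{if $c$ is real}.
\label{eq:real}
\end{align}

\emph{Real points which are not pointed.}
We give in each case a Hilbert space $\C f$ which satisfies \eqref{eq:real} but
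violates the conclusion of (B).

Suppose some $a\in\Sigma_c$ is not real, and let $f$ have one simple pole, at $a$.
Then $(f,f)$ has at most simple poles, so \eqref{eq:real} holds. For $z$ with
$z(a)\ne z(\tau a)$, however, \eqref{eq:fin} forces $[f,f]=i\Res_a(f,f)$. Give $[f,f]$
any other positive value.

Now let all points of $\Sigma_c$ be real. Let $f$ have the principal parts
$\xi_a/t_a$, $a\in\Sigma_c$, in real coordinates $t_a$, and let $H_a$ be the value of
$H$ at $a$. Then \eqref{eq:real} is equivalent to
\begin{equation}\label{eq:tangent}
\sum_{a\in\Sigma_c}(\xi_a^*H_a\xi_a)\,d\pi(\partial/\partial t_a)=0 .
\end{equation}
\begin{itemize}
\item If $d\pi(a)=0$, take $\xi_a^*H_a\xi_a\ne0$ and the other $\xi$'s zero. Then
\eqref{eq:fin} fails whenever $dz(a)\ne0$.
\item If (P2) fails, take nonzero isotropic vectors at two points and the other
$\xi$'s zero.
\item If only (P3) fails, then by separation of convex sets some convex combination
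of the $d\pi(e_a)$ lies in the image of $d\pi(a_0)$, or is zero if $a_0$ is absent.
Since $H_{a_0}$ is indefinite, \eqref{eq:tangent} has a nonzero solution. By (P1), at
least two of its $\xi_a$ are nonzero.
\end{itemize}
In the last two cases $f$ has at least two poles, so $\C f$ is not invariant under
all $M^z$.

\emph{Nonreal singular points, Hilbert spaces.}
Since $\deg D_c\ge2$, the sections with a single simple pole lie in finitely many
proper subspaces of $H^0(\tE(D_c))$. If $Q_c(f,f)>0$ for some $f\in H^0(\tE(D_c))$, we
can therefore choose such an $f$ outside these subspaces. Then $\C f$, normed by
\eqref{eq:nonreal}, is a counterexample.

\emph{Nonreal singular points, Pontryagin spaces.}
The form $Q_c$ satisfies \eqref{eq:fin} for all $z$ with poles in $\Omega$, because
\[
Q_c(M^zf,g)=i\Res_cz(f,g),\qquad Q_c(f,M^{z^\sharp}g)=-i\Res_{\tau c}z(f,g).
\]
So we need a finite dimensional $Q_c$-nondegenerate space which is invariant under
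$M^z$ for $z\in\cA$, but not under all $M^z$.

Fix $a\in\Sigma_c$, and put $\mathcal P_m=H^0(\tE(ma))$. The radical of $Q_c$ on
$\mathcal P_m$ is $H^0(\tE(ma-m\tau a))$. The positive multiples of $a-\tau a$ come
arbitrarily close to $0$ in the Jacobian, and $H^0(\tE)=0$. By semicontinuity, this
radical vanishes for some $m\ge1$. Write $\mathcal P_m=\mathcal P'\oplus\C f$ with
$\mathcal P'\supset\mathcal P_{m-1}$.

If $\Sigma_c$ contains a point $b\ne a$, let $f'$ have one simple pole, at $b$.
Otherwise $m_a\ge2$, and we let $f'\in\mathcal P_{m+1}$ have the principal part of
$f/t$, where $t$ is a coordinate centred at $a$. For small $\varepsilon\ne0$, the space
\[
\XX=\mathcal P'\oplus\C(f+\varepsilon f')
\]
is nondegenerate. If $z\in\cA$ and $z(c)=0$, then
$M^z\XX\subset\mathcal P_{m-1}\subset\XX$. In the first case take instead $z$ with
$z(b)=1$ and a zero of order at least $m$ at $a$; in the second take $z=t+O(t^2)$.
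Then $M^z(f+\varepsilon f')$ is $\varepsilon f'$, respectively $\varepsilon f$ modulo
$\mathcal P_{m-1}$. Neither lies in $\XX$. This completes the proof of necessity in
Theorem \ref{thm:sing}.

\subsection{Sufficiency}
We need two lemmas about the sheaf of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:sig}
If $\Omega$ is dense in $X$ and \eqref{eq:kernel} holds, then $F$ and $\tE$ have the
same signature at every smooth real point of $Y$.
\end{lemma}

\begin{proof}
Work in frames and a real coordinate near the point. Let $n_\pm$ and
$\widetilde n_\pm$ be the numbers of positive and negative eigenvalues of $H$ for $F$
and for $\tE$, and let $\kappa$ be the negative index of $\XX$. Fix $N$ distinct
nearby real points, and let $p_1,\dots,p_N\in\Omega$ tend to them from the upper
half-plane.

By \eqref{eq:pole}, the matrix $(K_F(p_i,p_j))$ differs by a bounded matrix from the
block diagonal matrix with blocks $H(\operatorname{Re}p_j)^{-1}/(2\im p_j)$. So it
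eventually has $Nn_-$ negative eigenvalues. Likewise $(\tK(p_i,p_j))$ has
$N\widetilde n_-$. Since the $T(p_j)$ are invertible, \eqref{eq:kernel} gives
$Nn_-\le N\widetilde n_-+\kappa$. Taking $N>\kappa$, we get $n_-\le\widetilde n_-$. The
lower half-plane gives $n_+\le\widetilde n_+$, and the ranks are equal.
\end{proof}

\begin{lemma}\label{lem:local}
Let $c$ be pointed, and suppose that $F$ and $\tE$ have the same signature at all
smooth real points of $Y$. Then $zF_c\subset F_c$ for every $z\in\cM$ which is
holomorphic on $\Sigma_c$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_s$ be the points of $\Sigma_c$ where $\tE$ is definite, and let
$v\in F_c$. By (P3), there is a real $\ell\in\cO_c$ with $\ell(c)=0$ and
$d\ell(e_{a_j})>0$ for $j\ge1$, and with $d\ell(a_0)=0$ if $a_0$ is present. In that
case choose, by (P1), a real $x\in\cO_c$ with a simple zero at $a_0$. Subtracting from
$\ell$ a real polynomial in $x$ divisible by $x^2$, we arrange that $\ell\,(v,v)$ is
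holomorphic at $a_0$.

Near $a_j$, $j\ge1$, write $(v,v)=h_j(\ell)\,d\ell$. By the assumption on signatures,
$h_j\ge0$ on both sides of $0$ on the real axis. So a pole of $h_j$ has even order
and positive leading coefficient. If poles occur, let $2n$ be the highest order.
Then $\Res_c(\ell^{2n-1}v,v)$ is the sum of the leading coefficients of the poles of
that order. It is positive, contrary to \eqref{eq:dual}. By polarization, $(v,w)$ is
therefore holomorphic at $a_1,\dots,a_s$ for all $v,w\in F_c$.

If $a_0$ is absent, it follows that $\Res_cz(v,w)=0$. Otherwise, let $P(x)$ be a
polynomial in $x$ which approximates $z$ to high order at $a_0$. Then
$\Res_cz(v,w)=\Res_c(P(x)v,w)=0$. In either case $zv\in F_c$, by \eqref{eq:dual}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sing}]
Let $\XX$ satisfy (H1) and (H2), and assume the condition in (a) or (b).

We first dispose of the nonreal singular points $c$, which occur only in (b). So let
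$\XX$ be a Hilbert space. Choose a real $x\in\cA$ with $x(c)\notin\R$. By
\eqref{eq:adm}, $M^x$ has imaginary part of finite rank. So the Riesz subspace $\XX_1$
of $M^x$ at $x(c)$ is finite dimensional, and it and its Riesz complement are
invariant under all $M^z$, $z\in\cA$.

Suppose that $M^zf=z(c)f$ for all $z\in\cA$. Then $f=(zf)_-/(z-z(c))$ for all
nonconstant $z\in\cA$, and hence $f\in H^0(\tE(D_c))$. By \eqref{eq:nonreal},
$[f,f]=Q_c(f,f)\le0$, so $f=0$. Consequently $c$ is not a joint eigenvalue on
$\XX_1$, and some $z\in\cA$ with $z(c)=0$ has $M^z$ invertible on $\XX_1$. For small
$\varepsilon\ne0$, the operator $M^{x-x(c)+\varepsilon z}$ is then invertible both on
$\XX_1$ and on its complement. By Lemma \ref{lem:ext}, $\XX$ extends to a
neighbourhood of $\Sigma_c$. The same applies to $\tau c$.

In both cases we may therefore enlarge $\Omega$ so that $Y$ has only real singular
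points. By Theorem \ref{thm:cont}, we may also take $\Omega$ dense. The remaining
singular points are still pointed, since this property passes to subsets of
$\Sigma_c$.

Apply Theorem \ref{thm:main} and Lemmas \ref{lem:sig} and \ref{lem:local}. Each
singular stalk $F_c$ is a module over the integral closure of $\cO_c$. So $F$ is the
direct image of the vector bundle $E$ on $X$ with stalks $\cO_{X,a}F_c$,
$a\in\Sigma_c$. This bundle is Hermitian and acyclic, and it has the same Cauchy
kernel as $F$. Thus \eqref{eq:kernel} holds on $X$. The signatures of $E$ and $\tE$
agree by Lemma \ref{lem:sig} and continuity.

Finally, let $p\notin X_\R$. Choose a real $z$ with poles in $\Omega$ and with
$z(p)\in\C\setminus\R$. By (B) and \eqref{eq:adm}, $M^z$ is a finite rank perturbation
of a selfadjoint Hilbert space operator. Its resolvent is therefore meromorphic off
$\R$, and \eqref{eq:ext} shows that every element of $\XX$ is meromorphic near $p$.
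The map $T$ sends rational sections of $E$ to $\cM$-linear combinations of elements
of $\XX+\cR$. So $T$ is meromorphic near $p$ as well.
\end{proof}

\end{document}
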